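\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\timesdots}{\times\cdots\times}

\title[Zarankiewicz bounds by density increment]{Zarankiewicz bounds from distal regularity by density increment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2018, Do bounded the number of edges in a semialgebraic $k$-partite $k$-uniform hypergraph with no copy of $K_{u,\dots,u}$. In 2024, Tong obtained bounds of the same form assuming only that the edge relation satisfies the distal regularity lemma. In this paper, we give a short proof of Tong's theorem, in which one averaging argument is applied $k$ times. The proof removes the $\varepsilon$ from the exponents and gives an explicit constant that is linear in $u$. A small modification shows that Tong's theorem holds without the assumption of equipartitions, which answers a question from the same work.
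\end{abstract}
\maketitle

\section{Introduction}\label{sectionintro}
How many edges force a bipartite graph with two classes of size $n$ to contain the complete bipartite graph $K_{u,u}$? This is the Zarankiewicz problem. K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst} showed in 1954 that $O_u(n^{2-1/u})$ edges are enough, and Erd\H{o}s \cite{erdos} proved an analogue for $k$-partite $k$-uniform hypergraphs ten years later. For graphs arising from geometry, the exponent can often be made independent of $u$. Fox, Pach, Sheffer, Suk, and Zahl \cite{fox} achieved this for semialgebraic graphs in 2017, and Do then treated every arity.

\begin{theorem}[{Do \cite[Theorem 1.7]{do}}]\label{thmdo}
Suppose that $E\subseteq\R^{d_1}\timesdots\R^{d_k}$ is semialgebraic of description complexity at most $t$, and that $P_i\subseteq\R^{d_i}$ are sets of size $n_i$ on which $E$ induces no $K_{u,\dots,u}$. Then, for every $\varepsilon>0$,
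\[|E\cap(P_1\timesdots P_k)|\ll_{u,\bar d,t,\varepsilon}F^\varepsilon_{\bar d}(\bar n).\]
\end{theorem}

We recall the function $F^\varepsilon_{\bar d}$ in Definition \ref{Fdefn}. It also makes sense for $\varepsilon=0$; for example, $F^0_{(2,2)}(m,n)=m^{2/3}n^{2/3}+m+n$ is the Szemer\'edi--Trotter bound.

Tong \cite{tong} found that the geometry can be replaced by one combinatorial property, the \textit{distal regularity lemma}. This asks that, for every $\delta$, the $i^{\text{th}}$ vertex class can be split into $O(\delta^{-c_i})$ parts so that all but an $O(\delta)$ proportion of $k$-tuples lie in cells on which the relation is constant. If the parts of each class can be taken of nearly equal size, then $\bar c=(c_1,\dots,c_k)$ is a \textit{strong distal regularity tuple} (see Definition \ref{tupledefn}). Such tuples exist for semialgebraic relations, by Fox, Pach, and Suk \cite{fps}, and for all relations definable in distal structures, by Chernikov and Starchenko \cite{cs}. Tong's main result \cite[Theorem 4.5]{tong} is that a strong distal regularity tuple $\bar c$ with coefficient $\lambda$ yields the Zarankiewicz bound $O_{u,\bar c,\lambda,\varepsilon}(F^\varepsilon_{\bar c}(\bar n))$ for every $\varepsilon>0$. We prove it in the following sharper form.

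\begin{mainthm*}[Theorem \ref{main}]
Suppose that $\bar c\in\R_{\geq1}^k$ is a strong distal regularity tuple for $E(x_1,\dots,x_k)$ with coefficient $\lambda$. If $E$ induces no $K_{u,\dots,u}$ on the sets $P_1,\dots,P_k$, of sizes $n_1,\dots,n_k\geq1$, then
\[|E\cap(P_1\timesdots P_k)|\leq u(2\lambda)^{2k}F^0_{\bar c}(\bar n).\]
\end{mainthm*}

This contains Tong's theorem, since $F^0_{\bar c}(\bar n)\leq F^\varepsilon_{\bar c}(\bar n)$.

The proof in \cite{tong}, modelled on Do's, is a double induction on $k$ and $n_1+\cdots+n_k$. It uses a preliminary bound obtained by bootstrapping, a regularity lemma for common neighbourhoods, an analysis of which term of $F^\varepsilon_{\bar c}$ dominates, and H\"older's inequality. We need none of these. Instead, we show that one application of the regularity lemma lets us pass to subsets of the $P_i$ on which the edge density is multiplied by at least $1/(2\lambda\delta)$. One class, which we may choose, shrinks by a factor of about $\delta$, and each other class $P_i$ shrinks by a factor of about $\delta^{c_i}$. We take $k$ such steps, \textit{choosing each class once}, and then observe that a density is at most $1$.

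The decomposition behind a single step is not new. Do \cite{do} partitions $k-1$ of the classes and gives each cell the relevant vertices of the last class, and Tong \cite{tong} does the same with a regularity partition. Do also notes that the main term of her bound is invariant under the corresponding rescaling, whichever class is singled out. For $k=2$, partitioning with a parameter that depends on the sizes of the classes goes back to Clarkson, Edelsbrunner, Guibas, Sharir, and Welzl \cite{cegsw}, and alternating between the two classes is familiar from work on Hopcroft's problem, such as \cite{matousek}. Our contribution is to read the decomposition as a density increment, and to choose $k$ parameters for which the $k$ increments give the whole bound, lower-order terms included.

\subsection{The semialgebraic case}
The closest earlier result without an $\varepsilon$ is due to Tidor and Yu \cite{tidoryu}, who removed it from Theorem \ref{thmdo}. They prove a regularity lemma by multilevel polynomial partitioning, deduce a Tur\'an-type theorem from it, and combine the latter with a second use of polynomial partitioning. In the present language, their regularity lemma says that $\bar d$ is a distal regularity tuple for the relation in Theorem \ref{thmdo}, with a coefficient depending on $\bar d$ and $t$. (This is \cite[Theorem 1.3]{tidoryu} when the $d_i$ are equal, and they remark that it extends to unequal dimensions.)

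Their partitions need not be equipartitions. This led Tong to ask whether the word `strong' can be deleted from the hypothesis \cite[Question 1.5]{tong}, and to prove that it can when $k=2$ \cite[Theorem 3.1]{tong}. In Theorem \ref{weak} we show that it can for every $k$, with no $\varepsilon$ if all $c_i>1$. Hence Theorem \ref{thmdo} follows from the regularity lemma of Tidor and Yu with no further geometry, as does its $\varepsilon$-free form when all $d_i\geq2$. Unlike them, we do not track the dependence on $t$.

\subsection{Structure of the paper}
Section \ref{sectiontuples} contains the density increment lemma, and Section \ref{sectionbinary} illustrates its use when $k=2$. The main theorem is proved in Section \ref{sectionmain}, using only Section \ref{sectiontuples}. Section \ref{sectionweak} deals with partitions into unequal parts. No outside results are used in the proofs.

\subsection{Notation and basic definitions}
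We write $[k]:=\{1,\dots,k\}$, and $f\ll_z g$ or $f=O_z(g)$ if $f\leq Cg$ for a constant $C$ depending only on $z$. An \textit{equipartition} is a partition in which the sizes of any two parts differ by at most $1$. Empty parts are always discarded.

Throughout, $u$ is a positive integer and $E(x_1,\dots,x_k)$ is a relation on a set $M$, that is, a subset of $M^{x_1}\timesdots M^{x_k}$, where $M^{x_i}:=M^{|x_i|}$. Its elements are called \textit{edges}. We assume $k\geq2$: for $k=1$, the function $F^\varepsilon_{\bar c}$ is the constant $1$ and the main theorem is trivial.

A \textit{box} is a product $P=P_1\timesdots P_k$ of non-empty finite sets $P_i\subseteq M^{x_i}$, its \textit{sides}. We put $E(P):=E\cap P$ and call $d(P):=|E(P)|/|P|$ the \textit{density} of $P$. We say that $P$ is \textit{$K_{u,\dots,u}$-free} if $E(P)$ contains no box whose sides all have size $u$. This property passes to every box contained in $P$.

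\section{Distal regularity tuples and density increment}\label{sectiontuples}
Our hypothesis on $E$ is the following one, from \cite[Definition 2.3]{tong}. It is phrased there for all $\delta>0$, but we only require it for $\delta\leq1$.

\begin{defn}\label{tupledefn}
A tuple $\bar c\in\R_{\geq0}^k$ is a \textit{distal regularity tuple} for $E$ with \textit{coefficient} $\lambda>1$ if, for every box $P$ and every $\delta\in(0,1]$, the sides of $P$ can be partitioned, and each \textit{cell} (a product of one part from each side) labelled \textit{good} or \textit{bad}, so that
\begin{enumerate}[(a)]
\item the bad cells have total size at most $\lambda\delta|P|$;
\item every good cell is contained in $E$ or disjoint from $E$; and
\item each $P_i$ has at most $\lambda\delta^{-c_i}$ parts.
\end{enumerate}
The tuple is \textit{strong} if the partitions can always be chosen to be equipartitions.
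\end{defn}

Since $\delta\leq1$, increasing the entries of a (strong) distal regularity tuple gives another, with the same coefficient.

\begin{lemma}\label{increment}
Suppose that $\bar c\in\R_{\geq1}^k$ is a strong distal regularity tuple for $E$ with coefficient $\lambda$, and put $L:=2\lambda$. Then the following holds.
\begin{itemize}
\item[$(*)$] Let $P$ be a $K_{u,\dots,u}$-free box with $n_i:=|P_i|$, let $j\in[k]$, and let $\delta\in(0,1]$. Suppose that the numbers
\[m_j:=\frac{\delta n_j}{L}\qquad\text{and}\qquad m_i:=\frac{\delta^{c_i}n_i}{L}\quad(i\neq j)\]
are all at least $u$. Then there is a box $Q\subseteq P$ such that $|Q_i|\geq m_i$ for all $i\in[k]$ and $d(P)\leq L\delta\,d(Q)$.
\end{itemize}
\end{lemma}
\begin{proof}
By symmetry, assume $j=k$. Take equipartitions as in Definition \ref{tupledefn}. Every part of an equipartition is at least half as large as the largest one, so by (c), for $i<k$, every part of $P_i$ has size at least $\delta^{c_i}n_i/(2\lambda)=m_i\geq u$.

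Consider a product $A=A_1\timesdots A_{k-1}$, where $A_i$ is a part of $P_i$. As $P$ is $K_{u,\dots,u}$-free, fewer than $u$ elements $b\in P_k$ satisfy $A\times\{b\}\subseteq E$. Since $u\leq m_k\leq n_k$, we may choose $S_A\subseteq P_k$ of size $\lceil m_k\rceil$ containing all of them. Let $B_A$ be the set of $b\in P_k$ such that $A\times\{b\}$ lies in a bad cell, and put
\[Q_A:=A\times(S_A\cup B_A).\]
The $i^{\text{th}}$ side of $Q_A$ has size at least $m_i$ for all $i\in[k]$. Moreover, $Q_A$ contains every edge in $A\times P_k$: an edge in a bad cell has its last coordinate in $B_A$, and by (b), an edge in a good cell has its last coordinate in $S_A$. Finally, (a) and the inequality $\lceil m_k\rceil\leq2m_k\leq\delta n_k$ give
\begin{equation}\label{volume}
\sum_A|Q_A|\leq\sum_A|A\times S_A|+\sum_A|A\times B_A|\leq\delta|P|+\lambda\delta|P|\leq2\lambda\delta|P|.
\end{equation}
Let $Q$ be the densest of the boxes $Q_A$. Then $|E(P)|\leq d(Q)\sum_A|Q_A|\leq L\delta\,d(Q)|P|$.
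\end{proof}

\section{Binary relations}\label{sectionbinary}
This section is not needed later, but it shows where the exponents come from. In the setting of Lemma \ref{increment}, let $k=2$ and $c_1,c_2>1$, and let $P$ be a $K_{u,u}$-free box with sides of sizes $n_1,n_2$. Put $t_i:=n_i/(uL^2)$. If $t_1<1$ or $t_2<1$, then trivially $|E(P)|\leq uL^2(n_1+n_2)$, so suppose $t_1,t_2\geq1$.

Apply $(*)$ to $P$ with $j=1$ and $\delta=\delta_1$, and then to the resulting box with $j=2$ and $\delta=\delta_2$. Both steps are permitted if $\delta_1,\delta_2\in(0,1]$ satisfy
\begin{equation}\label{binaryconstraints}
t_1\delta_1\delta_2^{c_1}\geq1\qquad\text{and}\qquad t_2\delta_1^{c_2}\delta_2\geq1.
\end{equation}
The final box has density at most $1$, so $|E(P)|\leq L^2\delta_1\delta_2n_1n_2$. Equality holds in both parts of (\ref{binaryconstraints}) for
\[\delta_1=\left(t_1/t_2^{c_1}\right)^{\frac{1}{c_1c_2-1}}\qquad\text{and}\qquad\delta_2=\left(t_2/t_1^{c_2}\right)^{\frac{1}{c_1c_2-1}},\]
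and we use these values if neither exceeds $1$. If $t_1>t_2^{c_1}$, we use $(\delta_1,\delta_2)=(1,1/t_2)$ instead, and if $t_2>t_1^{c_2}$, we use $(1/t_1,1)$. These three choices give, in order, the three terms of the bound
\[|E(P)|\ll_{u,\lambda}n_1^{\frac{c_2(c_1-1)}{c_1c_2-1}}n_2^{\frac{c_1(c_2-1)}{c_1c_2-1}}+n_1+n_2.\]
In the next section, one formula for the $\delta_i$ covers all cases and all $k$.

\section{The general case}\label{sectionmain}
We first recall Do's function, with the conventions of \cite[Definition 4.2]{tong}.

\begin{defn}\label{Fdefn}
Let $\bar c\in\R_{>1}^k$. For $i\in[k]$ and non-empty $I\subseteq[k]$, put
\[w_i:=\frac{1}{c_i-1}\qquad\text{and}\qquad s_I:=|I|-1+\sum_{i\in I}w_i.\]
For $\varepsilon\geq0$ and positive integers $n_1,\dots,n_k$, put
\[F^\varepsilon_{\bar c}(\bar n):=n_1\cdots n_k\left(\sum_{I\subseteq[k],\,|I|\geq2}\ \prod_{i\in I}n_i^{-w_i/s_I+\varepsilon}+\sum_{i=1}^k\frac{1}{n_i}\right).\]
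For $\bar c\in\R_{\geq1}^k$, each exponent $w_i/s_I$ is defined as the limit, as $h\to0^+$, of its value at $\bar c+h:=(c_1+h,\dots,c_k+h)$. (If exactly $r\geq1$ indices $i\in I$ have $c_i=1$, the limit is $1/r$ for those indices and $0$ for the other members of $I$.)
\end{defn}

Since $s_{\{i\}}=w_i$, for $\varepsilon=0$ the two sums merge:
\begin{equation}\label{Fzero}
F^0_{\bar c}(\bar n)=n_1\cdots n_k\sum_{\emptyset\neq I\subseteq[k]}\ \prod_{i\in I}n_i^{-w_i/s_I}.
\end{equation}

\begin{theorem}\label{main}
Suppose that $\bar c\in\R_{\geq1}^k$ is a strong distal regularity tuple for $E$ with coefficient $\lambda$. Then every $K_{u,\dots,u}$-free box $P$, with $n_i:=|P_i|$, satisfies
\[|E(P)|\leq u(2\lambda)^{2k}F^0_{\bar c}(\bar n).\]
\end{theorem}
\begin{proof}
We may assume that all $c_i>1$. Indeed, the constant does not depend on $\bar c$, so the general case follows by applying the result to $\bar c+h$ and letting $h\to0^+$.

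By Lemma \ref{increment}, $(*)$ holds with $L:=2\lambda$. Put
\[t_i:=\frac{n_i}{uL^k}\qquad\text{and}\qquad\rho:=\max_{\emptyset\neq I\subseteq[k]}\ \prod_{i\in I}t_i^{-w_i/s_I}.\]
As $\sum_{i\in I}w_i/s_I\leq1$, equation (\ref{Fzero}) gives $\rho|P|\leq uL^kF^0_{\bar c}(\bar n)$. It therefore suffices to prove that $d(P)\leq L^k\rho$, and for this we may assume $\rho<1$.

We first choose the parameters. Put
\[q_i:=\rho(\rho t_i)^{w_i}\qquad\text{and}\qquad\delta_i:=\min(1,q_i).\]
For every non-empty $I\subseteq[k]$, the definition of $\rho$ gives
\[\prod_{i\in I}q_i=\rho\cdot\rho^{s_I}\prod_{i\in I}t_i^{w_i}\geq\rho,\]
with equality when $I$ attains the maximum. The empty product is $1>\rho$. Hence
\[\delta_1\cdots\delta_k=\min_{I\subseteq[k]}\prod_{i\in I}q_i=\rho.\]
Since $\delta_i^{c_i-1}\leq q_i^{c_i-1}=\rho^{c_i}t_i$, it follows that, for all $i\in[k]$,
\begin{equation}\label{constraints}
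t_i\delta_i\prod_{j\neq i}\delta_j^{c_i}=\frac{\rho^{c_i}t_i}{\delta_i^{c_i-1}}\geq1.
\end{equation}

We now take the $k$ steps. Put $f_{ii}:=\delta_i/L$, and $f_{ij}:=\delta_j^{c_i}/L$ for $j\neq i$. These factors are at most $1$, and (\ref{constraints}) says that $n_if_{i1}\cdots f_{ik}\geq u$. We construct boxes $P=P^0\supseteq P^1\supseteq\cdots\supseteq P^k$ such that, for all $i,j\in[k]$,
\[|P^j_i|\geq n_if_{i1}\cdots f_{ij}\qquad\text{and}\qquad d(P^{j-1})\leq L\delta_j\,d(P^j).\]
Given $P^{j-1}$, obtain $P^j$ by applying $(*)$ to it with the index $j$ and $\delta=\delta_j$. This is permitted because, for all $i\in[k]$,
\[m_i=f_{ij}|P^{j-1}_i|\geq n_if_{i1}\cdots f_{ij}\geq u.\]
We conclude that $d(P)\leq L^k\delta_1\cdots\delta_k\,d(P^k)\leq L^k\rho$.
\end{proof}

\section{Arbitrary partitions}\label{sectionweak}
The proof of the main theorem is complete, and we turn to Tong's question. Equipartitions were used only to rule out small parts in Lemma \ref{increment}. If the small parts meet few edges, we can ignore them. If they meet many, they already provide a density increment. This is a standard dichotomy. For related ways of handling unequal parts, see the proofs of \cite[Lemma 2.6 and Theorem 3.1]{tong} and the Tur\'an-type theorem \cite[Corollary 1.5]{tidoryu}.

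\begin{lemma}\label{weakincrement}
Suppose that $\bar c\in\R_{>1}^k$ is a distal regularity tuple for $E$ with coefficient $\lambda$. Then statement $(*)$ of Lemma \ref{increment} holds for some $L\geq1$ depending only on $\bar c$ and $\lambda$.
\end{lemma}
\begin{proof}
Since all $c_i>1$, we may fix $\eta=\eta(\bar c)\in(0,1)$ with $\eta^{c_i}\leq\eta/(4k)$ for all $i\in[k]$. Put $L:=\lambda\eta^{-\max_ic_i}$, so that $L\geq4k\lambda/\eta$. Assume $j=k$ by symmetry. We prove $(*)$ by induction on $|P|$, for all $\delta$ at once. If $\delta>\eta$, then $L\delta\geq1$ and $Q=P$ works, so suppose $\delta\leq\eta$.

Take partitions as in Definition \ref{tupledefn}. For $i<k$, call a part of $P_i$ \textit{small} if its size is less than $m_i$. By (c), the small parts of $P_i$ have total size at most $\lambda\delta^{-c_i}m_i=\lambda n_i/L\leq\eta^{c_i}n_i$. Enlarge their union to a set $H_i\subseteq P_i$ of size $\lceil\eta^{c_i}n_i\rceil$, and let $R^i$ be the box obtained from $P$ by replacing $P_i$ with $H_i$. As $\eta^{c_i}n_i\geq n_i/L\geq m_i\geq1$, we have
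\[|R^i|\leq2\eta^{c_i}|P|\leq\frac{\eta}{2k}|P|<|P|.\]

Suppose first that $|E(R^i)|\geq|E(P)|/(2k)$ for some $i<k$. Then $d(P)\leq\eta\,d(R^i)$. Replacing $(P,\delta)$ with $(R^i,\delta/\eta)$ decreases none of $m_1,\dots,m_k$, because $(\delta/\eta)^{c_i}|H_i|\geq\delta^{c_i}n_i$ and the other sides are unchanged. The induction hypothesis therefore gives a box $Q\subseteq R^i$, with sides of the required sizes, such that
\[d(P)\leq\eta\,d(R^i)\leq\eta\cdot L(\delta/\eta)\,d(Q)=L\delta\,d(Q).\]

Otherwise, at least half of the edges in $P$ lie in none of the $R^i$. Each of these edges lies in $A\times P_k$ for some product $A=A_1\timesdots A_{k-1}$ of parts that are not small. For these products only, define $Q_A$ exactly as in the proof of Lemma \ref{increment}. As there, $Q_A$ has sides of the required sizes and contains every edge in $A\times P_k$, and (\ref{volume}) holds since $L\geq2$. The densest of these boxes, $Q$, thus satisfies $\frac12|E(P)|\leq2\lambda\delta\,d(Q)|P|$, and so $d(P)\leq4\lambda\delta\,d(Q)\leq L\delta\,d(Q)$.
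\end{proof}

\begin{theorem}\label{weak}
Suppose that $\bar c\in\R_{\geq1}^k$ is a distal regularity tuple for $E$ with coefficient $\lambda$, and let $P$ be a $K_{u,\dots,u}$-free box with $n_i:=|P_i|$.
\begin{enumerate}[(i)]
\item If all $c_i>1$, then $|E(P)|\ll_{\bar c,\lambda}uF^0_{\bar c}(\bar n)$.
\item In general, $|E(P)|\ll_{\bar c,\lambda,\varepsilon}uF^\varepsilon_{\bar c}(\bar n)$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) When all $c_i>1$, the proof of Theorem \ref{main} deduces $|E(P)|\leq uL^{2k}F^0_{\bar c}(\bar n)$ using only $(*)$ and $L\geq1$. Take $L$ from Lemma \ref{weakincrement}.

(ii) Choose $h=h(\bar c,\varepsilon)>0$ so small that each exponent $w_i/s_I$ changes by at most $\varepsilon$ when $\bar c$ is replaced with $\bar c+h$. The terms $1/n_i$ in Definition \ref{Fdefn} do not depend on $\bar c$, so $F^0_{\bar c+h}(\bar n)\leq F^\varepsilon_{\bar c}(\bar n)$. Now apply (i) to $\bar c+h$.
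\end{proof}

\end{document}
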